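\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\J}{\mathrm{J}}
\newcommand{\III}[1]{\mathrm{III}_{#1}}
\newcommand{\pain}[1]{\mathrm{P}_{\mathrm{#1}}}
\newcommand{\wt}{\widetilde}
\newcommand{\Lh}{\widehat{\Lambda}}
\DeclareMathOperator{\tr}{tr}
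\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\RH}{RH}

\title[Painlev\'e symmetries and monodromy surfaces]{Symmetries of the Painlev\'e equations and isomorphisms of their monodromy surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Roffelsen and Stokes realised the monodromy surfaces of the Painlev\'e equations VI, IV, II and I as affine del Pezzo surfaces, and recovered the finite Weyl groups of these equations as monodromy groups of lines. We extend their theorems to all eight types of Painlev\'e differential equation and strengthen each of them. Every symplectic isomorphism between monodromy surfaces, as abstract varieties, comes from a symmetry of the equation. The abstract surface determines the equation up to symmetry. The whole extended affine Weyl group, and not only its finite part, is a monodromy group. We also prove their conjecture that the Jimbo--Miwa and Flaschka--Newell Riemann--Hilbert maps of Painlev\'e II agree up to a cyclic relabelling of coordinates.
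\end{abstract}

\maketitle

\section{Introduction}
Two families of surfaces are attached to a Painlev\'e equation $\pain{J}$. The first consists of the initial value spaces $\mathcal{X}_{t,a}$, where $t$ is the time and $a\in\A_\J$ the parameter. B\"acklund transformations act on it as an extended affine Weyl group. The second is the family $\M^\J\to\W_\J$ of monodromy surfaces, the affine cubics that parametrise the monodromy data of an associated linear ODE. The two are linked by the Riemann--Hilbert map
\[
\RH_{t,a}:\mathcal{X}_{t,a}\longrightarrow \M^\J_{w(a)},
\]
which is constant along solutions and, for generic $a$, biholomorphic. Roffelsen and Stokes studied the following question.

\begin{problem}[{\cite[Problem 1.1]{RS}}]\label{prob}
How are the symmetries of $\pain{J}$ seen on the monodromy surfaces?
\end{problem}

For $\J=\mathrm{VI},\mathrm{IV},\mathrm{II},\mathrm{I}$ they established three theorems \cite[Theorems 1--3]{RS}. The affine Weyl group acts trivially on $\M^\J$. The fibres of $\M^\J$ represent all embedded affine del Pezzo surfaces of a certain kind. The monodromy group of the lines on these surfaces is the finite Weyl group. They left open the remaining equations \cite[\S6]{RS}. These are $\pain{V}$ and the three types $D_6,D_7,D_8$ of $\pain{III}$, which we label $\III6,\III7,\III8$.

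We answer Problem \ref{prob} for all eight types, and the answer needs no embedding. The symmetries account for \emph{all} symplectic isomorphisms between monodromy surfaces, and the \emph{entire} extended affine Weyl group is their monodromy group on homology.

\subsection{Background}
The monodromy surfaces were listed by van der Put and Saito \cite{PS}; see also \cite{CMR}. For $\pain{VI}$, the action of the symmetries on them is known from \cite{IIS,Iw,LT}, their automorphism groups from \`El'-Huti \cite{EH} and Cantat--Loray \cite{CL}, and their homology from \cite{GN}. The lines and the dynamics on the cubic of $\pain{V}$ were studied by Klime\v{s} \cite{Kl} and Paul--Ramis \cite{PR}. Van der Put and Top \cite{PT} obtained the B\"acklund transformations of $\pain{III}$ from operations on linear problems.

All eight surfaces are complements of anticanonical cycles in rational surfaces; see \cite{BHOS} for recent work on their toric models. We use the period map of such pairs, which is due to Looijenga \cite{Lo} and is developed in \cite{GHK,Fr}. Those papers prove Torelli and monodromy theorems for the compactified pairs. Sakai \cite{Sa} used the same construction on initial value spaces to define the root variables. Mandel \cite{Ma} computed the modular groups of the corresponding rank two cluster varieties, and Lemma \ref{lem:corner} uses the same integral affine geometry.

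\subsection{Main results}
Table \ref{tab:main} gives the equation $F=0$ of each surface $\M^\J_w$. The parameters $w_i$ range over $\C$, except that $w\in\C^*$ for $\III7$. Each surface carries the symplectic form
\[
\omega=\frac{1}{(2\pi i)^2}\,\frac{dx\wedge dy}{\partial F/\partial z}.
\]

\begin{table}[ht]
\renewcommand{\arraystretch}{1.35}
\centering\small
\begin{tabular}{c|l|c|c|l}
$\J$ & $F$ & $\Lambda_\J$ & $d_\J$ & Divisor at infinity\\ \hline\hline
VI & $xyz+x^2+y^2+z^2-w_1x-w_2y-w_3z+w_4$ & $D_4$ & 3 & three lines\\
IV & $xyz+x^2-w_1x-y-z+w_2$ & $A_2$ & 4 & four lines\\
II & $xyz-x-y-z+w$ & $A_1$ & 6 & three conics\\
I & $xyz-x-z+1$ & $0$ & 5 & five lines\\ \hline
V & $xyz+x^2+y^2-w_1x-w_3y-z+w_2$ & $A_3$ & 5 & conic, twisted cubic\\
$\III6$ & $xyz+x^2+y^2-w_1x-w_2y+1$ & $2A_1$ & 5 & two lines, twisted cubic\\
$\III7$ & $xyz+x^2+y^2-wx-w^{-1}y$ & $\langle-4\rangle$ & 7 & conic, rational quintic\\
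$\III8$ & $xyz+x^2+y^2-y$ & $0$ & 7 & two lines, rational quintic\\
\end{tabular}
\medskip
\caption{Monodromy surfaces, their lattices and their del Pezzo models. The first four models are those of \cite{RS}.}\label{tab:main}
\end{table}

The lattices $\Lambda_\J$ are negative definite. Put $\Lh_\J=\Lambda_\J\oplus\Z\delta$, with $\delta$ in the radical. Following \cite{Sa}, the parameter space of $\pain{J}$ is $\A_\J=\{a\in\operatorname{Hom}(\Lh_\J,\C):a(\delta)=1\}$. Let $W(\Lambda_\J)$ be the finite group generated by reflections in vectors of square $-2$, and set
\[
W_\J=\Lambda_\J\rtimes W(\Lambda_\J)\ \subseteq\ \wt W_\J=\Lambda_\J^*\rtimes O(\Lambda_\J).
\]
Thus $\wt W_\J$ is the group of all isometries of $\Lh_\J$ that fix $\delta$. When $\Lambda_\J$ is a root lattice, $W_\J$ is the affine Weyl group and $\wt W_\J$ is its extension by all diagram automorphisms. The fibres of $a\mapsto w(a)$ are the $W_\J$-orbits.

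The B\"acklund transformations of $\pain{J}$ realise $\wt W_\J$ \cite{Sa,OKSO,KNY}. For $\J=\III8,\mathrm{IV},\mathrm{II},\mathrm{I}$ this group is extended by a transformation $\vartheta$ of order $2,2,3,5$ that fixes the parameters. We take $t$ in the universal cover of its domain, and let $G_\J$ be the group of all lifts of these transformations. It contains $W_\J$, which fixes $t$, and the deck transformations, which act by analytic continuation of solutions.

\begin{maintheorem}[Symmetries and isomorphisms]\label{thmA}
Let $\J$ be any of the eight types.
\begin{enumerate}
\item For each $g\in G_\J$ there is an algebraic automorphism $\varphi_g$ of the family $\M^\J\to\W_\J$, preserving $\omega$, such that $\RH\circ g=\varphi_g\circ\RH$. It is the identity if and only if $g\in W_\J$.
\item For all $a,a'\in\A_\J$, every isomorphism of affine varieties $\M^\J_{w(a)}\to\M^\J_{w(a')}$ multiplies $\omega$ by $\pm1$. If the sign is $+$, it is the restriction of $\varphi_g$ for some $g\in G_\J$ with $g(a)=a'$.
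\item For $\pain{II}$, the Riemann--Hilbert maps of the Jimbo--Miwa and Flaschka--Newell linear problems coincide up to a cyclic relabelling of coordinates.
\end{enumerate}
\end{maintheorem}

Part (3) was conjectured in \cite[\S4.5]{RS}. Parts (1) and (2) also explain why the involutions $\varpi,\varpi_i$ found in \cite{RS} match no B\"acklund transformation: they reverse $\omega$.

A del Pezzo surface of degree $d$ will always be anticanonically embedded in $\mathbb{P}^d$, and may have Du Val singularities. Extending the definition in \cite{RS}, let $\mathfrak{C}_\J$ be the following category. An object is a surface in $\mathbb{A}^{d_\J}$ whose closure is del Pezzo of degree $d_\J$, is smooth at infinity, and meets the hyperplane at infinity in a cycle of smooth rational curves as in Table \ref{tab:main}. The morphisms are affine linear maps.

\begin{maintheorem}[Moduli space]\label{thmB}
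For each of the eight types, the surfaces $\M^\J_w$ embed as objects of $\mathfrak{C}_\J$, and every object is isomorphic to one of them. For any $a\in\A_\J$ and $a'\in\A_{\J'}$, the following are equivalent.
\begin{enumerate}
\item $\J=\J'$ and $a'\in\wt W_\J\,a$.
\item $\M^\J_{w(a)}$ and $\M^{\J'}_{w(a')}$ are isomorphic as embedded surfaces.
\item They are isomorphic as affine varieties.
\item There is a biholomorphism between them that multiplies $\omega$ by a constant.
\end{enumerate}
\end{maintheorem}

Three groups of permutations of the affine lines of a smooth fibre are defined in \cite{RS}. The group $\Mon^{\mathrm{an}}$ comes from loops in the locus $\W_\J^{\mathrm{reg}}$ of smooth fibres. The group $\Mon^{\mathrm{alg}}$ is the Galois group over $\C(\W_\J)$ of the field of definition of the lines. The group $\Mon^{\mathrm{com}}$ consists of the permutations that preserve the incidences of the lines with each other and with each component at infinity.

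We add two groups that do not refer to an embedding. Fix a smooth fibre $\M_*$, and let $\Mon^{\mathrm{hom}}$ be the image of $\pi_1(\W_\J^{\mathrm{reg}})$ in $\operatorname{Aut}H_2(\M_*,\Z)$. Let $\wt{\Mon}{}^{\mathrm{hom}}$ be generated by the maps $\gamma_2^{-1}\varphi_*\gamma_1$. Here $\gamma_1,\gamma_2$ are parallel transports along paths in $\W_\J^{\mathrm{reg}}$ from the base point, and $\varphi$ is an $\omega$-preserving isomorphism between the fibres at their ends. This is the monodromy along loops in moduli.

\begin{maintheorem}[Monodromy]\label{thmC}
For each of the eight types,
\[
\Mon^{\mathrm{an}}\cong\Mon^{\mathrm{alg}}\cong\Mon^{\mathrm{com}}\cong W(\Lambda_\J).
\]
Moreover, there is an isometry $H_2(\M_*,\Z)\cong\Lh_\J$ under which
\[
\Mon^{\mathrm{hom}}=W_\J,\qquad \wt{\Mon}{}^{\mathrm{hom}}=\wt W_\J.
\]
If arbitrary isomorphisms $\varphi$ are allowed, one obtains the full isometry group $\wt W_\J\times\{\pm1\}$.
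\end{maintheorem}

\begin{remark}
The symmetry type of $\III7$ is usually written $A_1^{(1)}$. With that reading, the conclusions of \cite[Theorems 1 and 3]{RS} fail for $\III7$. Its reflections change the sign of $t$ and act with infinite order, and its lines have no monodromy. This is why $W(\Lambda_\J)$ is defined by vectors of square $-2$.
\end{remark}

\subsection{Outline}
Sections \ref{sec:V} and \ref{sec:III} derive the monodromy surfaces of $\pain{V}$ and $\pain{III}$ and compute the action of the symmetries. Section \ref{sec:moduli} proves Theorem \ref{thmB} and then Theorem \ref{thmA}(1),(2). Section \ref{sec:mon} proves Theorem \ref{thmC}. After the conclusion, Appendix \ref{app} proves Theorem \ref{thmA}(3).

The last four surfaces of Table \ref{tab:main} belong to the family
\begin{equation}\label{eq:Sb}
S_b:\quad F_b=xyz+x^2+y^2-b_1x-b_2y-b_3z+b_4=0,\qquad b\in\C^4\setminus\{0\}.
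\end{equation}
Throughout we use the following maps between its members, where $c\in\C^*$ and $\epsilon=\pm1$:
\begin{align*}
\iota(x,y,z)&=(b_1-x-yz,\,y,\,z), & b&\mapsto b,\\
\tau(x,y,z)&=(y,x,z), & b&\mapsto(b_2,b_1,b_3,b_4),\\
d_{c,\epsilon}(x,y,z)&=(cx,\epsilon cy,\epsilon z), & b&\mapsto(cb_1,\epsilon cb_2,\epsilon c^2b_3,c^2b_4).
\end{align*}
The involutions $\iota$ and $\tau$ reverse $\omega$. The maps $d_{c,\epsilon}$ and $h=\tau\circ\iota$ preserve it. The map $h$ has infinite order, because the degrees of its iterates are unbounded.

\section{The fifth Painlev\'e equation}\label{sec:V}
We write $\pain{V}$ as in \cite{KNY}:
\begin{equation}\label{eq:ham}
tq_t=\partial H/\partial p,\qquad tp_t=-\partial H/\partial q,
\end{equation}
\[
H=q(q-1)p(p+t)-(a_1+a_3)qp+a_1p+a_2tq,\qquad a_0+a_1+a_2+a_3=1.
\]

\subsection{B\"acklund transformations}
The reflections
\[
r_1:p\mapsto p-\frac{a_1}{q},\qquad r_2:q\mapsto q+\frac{a_2}{p},\qquad r_3:p\mapsto p-\frac{a_3}{q-1}
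\]
generate $W(A_3)$. The reflection $r_i$ sends $a_i$ to $-a_i$ and $a_{i\pm1}$ to $a_{i\pm1}+a_i$, with indices modulo $4$. The group $G_{\mathrm V}$ is generated by these and
\[
\pi:(q,p)\mapsto\big(-p/t,\,t(q-1)\big),\ \ \tilde a_i=a_{i+1};\qquad
\sigma:(q,p,t)\mapsto(1-q,-p,e^{-\pi i}t),\ \ a_1\leftrightarrow a_3 .
\]
We replace $r_2$ by $r=r_1\circ r_2\circ r_1$, and $\pi$ by $T=r\circ r_3\circ r_1\circ\pi$. The first is given by
\begin{equation}\label{eq:r}
\tilde q=q\,\frac{pq+a_2}{pq-a_1},\qquad \tilde p\tilde q=pq,\qquad(\tilde a_1,\tilde a_2,\tilde a_3)=(-a_2,-a_1,a_1+a_2+a_3).
\end{equation}
The second is the translation $(a_1,a_2,a_3)\mapsto(a_1-1,a_2,a_3)$.

\subsection{Associated linear problem}
Put $\Sigma=\diag(\frac12,-\frac12)$, $\rho_1=-pq-a_2$, $\rho_0=\rho_1+p$, and
\[
Q=\begin{bmatrix}q&1-q\\ a_1-q\rho_0&a_3-(1-q)\rho_1\end{bmatrix},\qquad
P=\begin{bmatrix}\rho_0&1\\ \rho_1&1\end{bmatrix}.
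\]
Then \eqref{eq:ham} is the compatibility condition of
\begin{equation}\label{eq:laxV}
Y_\zeta=\Big(t\Sigma+Q\diag\big(\tfrac1\zeta,\tfrac1{\zeta-1}\big)P\Big)Y,\qquad
Y_t=\big((\zeta+q-1)\Sigma+t^{-1}QP\big)Y .
\end{equation}
Replacing $(Q,P)$ by $(D_1QD_2,D_2^{-1}PD_1^{-1})$, with $D_1,D_2$ diagonal, only conjugates the first equation by $D_1$. Up to this equivalence, a generic pair is determined by the four products $Q_{ij}P_{ji}$ and by $q=Q_{11}P_{12}/(QP)_{12}$. Evaluating these five quantities on the transposed matrices gives \eqref{eq:r}. Hence
\begin{equation}\label{eq:transpose}
r \text{ is realised by } (Q,P)\mapsto(Q^T,P^T).
\end{equation}
This is a form of Harnad's duality \cite{Ha}.

\subsection{Derivation of monodromy surface}
Monodromy data always refer to the traceless form of a system, obtained by a scalar gauge transformation. Let $\theta=\frac12(a_1+2a_2+a_3)$ and $\kappa=e^{\pi i\theta}$. For $t>0$ there are unique solutions with
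\[
\psi_-\sim e^{t\zeta/2}(-\zeta)^{-\theta}e_1\quad(\zeta\to-\infty),\qquad
\psi_+\sim e^{-t\zeta/2}\zeta^{\theta}e_2\quad(\zeta\to+\infty).
\]
For other $t$ they are defined by analytic continuation. Let $\psi_\pm^\uparrow$ and $\psi_\pm^\downarrow$ be their continuations to $\zeta=\frac12$ through the upper and the lower half-plane. Then $\det(\psi_-^\uparrow,\psi_+^\uparrow)=\kappa$ and $\det(\psi_-^\downarrow,\psi_+^\downarrow)=\kappa^{-1}$. Let $M_0,M_1$ be the monodromy operators around $0,1$, oriented so that $M_0\psi_-^\downarrow=\psi_-^\uparrow$ and $M_1\psi_+^\downarrow=\psi_+^\uparrow$. The Riemann--Hilbert map is
\[
x=\det(\psi_-^\downarrow,\psi_+^\uparrow),\qquad y=\det(\psi_-^\uparrow,\psi_+^\downarrow),\qquad z=\tr M_1^{-1}M_0 .
\]

Write $M_0=(m_{ij})$ and $M_1=(n_{ij})$ in the basis $\psi_-^\downarrow,\psi_+^\downarrow$. Then
\[
m_{11}=\kappa y,\quad m_{22}=2\cos\pi a_1-\kappa y,\quad n_{22}=\kappa x,\quad n_{11}=2\cos\pi a_3-\kappa x,
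\]
and $(M_1^{-1}M_0)_{11}=\kappa^2$. It follows that
\[
m_{21}n_{12}=\kappa^2(xy-1),\qquad m_{12}n_{21}=m_{22}n_{11}+\kappa^2-z.
\]
The product of these two expressions equals $(m_{11}m_{22}-1)(n_{11}n_{22}-1)$. This is the cubic of Table \ref{tab:main}, in which $w_j$ is the $j$-th elementary symmetric function of
\begin{equation}\label{eq:u}
(u_1,u_2,u_3,u_4)=\big(\kappa e^{\pi ia_1},\ \kappa e^{-\pi ia_1},\ \kappa^{-1}e^{\pi ia_3},\ \kappa^{-1}e^{-\pi ia_3}\big).
\end{equation}
Note that $u_1u_2u_3u_4=1$ and $u_j/u_{j+1}=e^{2\pi ia_j}$.

\subsection{Riemann--Hilbert map and symmetries}
The reflection $r$ changes the local monodromy, so it is not a gauge transformation. To handle it we write $x$ and $y$ as Fredholm determinants that are invariant under the Fourier transform. For a related duality of determinants, see \cite{HI}.

Let $t>0$ and $\varepsilon=e^{\pm\pi i/4}$, and consider the line $\zeta=\frac12+\varepsilon s$, $s\in\mathbb{R}$. On $L^2(\mathbb{R},\C^2)$ let $S$ be multiplication by $s$, and let $D=-t^{-1}\varepsilon^{-2}\partial_s$. Both are self-adjoint, and
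\[
\partial_\zeta-t\Sigma=-t(\varepsilon D+\Sigma),\qquad \diag(\zeta,\zeta-1)=\varepsilon S+\Sigma .
\]
Since $(\varepsilon s\pm\frac12)^{-1}\in L^2(\mathbb{R})$, the following operators are Hilbert--Schmidt:
\[
K_\pm=-t^{-1}(\varepsilon D+\Sigma)^{-1}Q(\varepsilon S+\Sigma)^{-1}P .
\]

\begin{lemma}\label{lem:fredholm}
Let $\det_2$ be the regularised determinant. Then
\[
x=e^{2\pi i\tr(\Sigma Q\Sigma P)}\det\nolimits_2(1-K_+),\qquad
y=e^{-2\pi i\tr(\Sigma Q\Sigma P)}\det\nolimits_2(1-K_-).
\]
\end{lemma}

\begin{proof}
On the line, the system reads $Y_s=(\varepsilon t\Sigma+V)Y$ with $V=\varepsilon Q(\varepsilon s+\Sigma)^{-1}P$, and $K_\pm=(\partial_s-\varepsilon t\Sigma)^{-1}V$. Let $\Phi_R$ be the transfer matrix from $s=-R$ to $s=R$. Let $K_R$ be the operator obtained by cutting $V$ off outside $[-R,R]$. We use the Jost--Pais type formula (see \cite{GLM})
\begin{equation}\label{eq:JP}
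\det\nolimits_2(1-K_R)=(\Phi_R)_{11}\exp\Big(-\varepsilon tR-\int_{-R}^RV_{11}\,ds\Big).
\end{equation}
To check it, note that both sides are entire in $V$ and equal $1$ at $V=0$. Under a variation $\dot V$, both have logarithmic derivative $\int\tr\big((\Pi-\diag(1,0))\dot V\big)ds$. Here $\Pi(s)$ projects onto the solution decaying at $-\infty$ along the solution decaying at $+\infty$. On the left this follows from the formula for the Green function, and on the right from variation of constants.

The right side of \eqref{eq:JP} is unchanged by a scalar gauge transformation, so we evaluate it on the traceless system. Express $\Phi_R$ through the canonical solutions at the two ends of the line. One term dominates exponentially, and the powers of $\zeta$ at the two ends cancel. For $\varepsilon=e^{\pi i/4}$ this gives
\begin{equation}\label{eq:limit}
x=\lim_{R\to\infty}(\Phi_R)_{11}e^{-\varepsilon tR},
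\end{equation}
and for $\varepsilon=e^{-\pi i/4}$ the limit is $y$. The integrals of $d\zeta/\zeta$ and $d\zeta/(\zeta-1)$ tend to $\pm\pi i$ and $\mp\pi i$. So for the traceless system $\int V_{11}\,ds\to\pm2\pi i\tr(\Sigma Q\Sigma P)$. Finally, $K_R\to K_\pm$ in the Hilbert--Schmidt norm, in which $\det_2$ is continuous.
\end{proof}

\begin{theorem}\label{thm:V}
The group $W_{\mathrm V}$ acts trivially on the monodromy surface, $\varphi_T=d_{i,-1}$, and $\varphi_\sigma=h$.
\end{theorem}

\begin{proof}
The reflections $r_1$ and $r_3$ do not change the traceless system, so they act trivially.

Let $\mathcal{F}$ be the rescaled Fourier transform that conjugates $(S,D)$ to $(D,-S)$. The map $K\mapsto\mathcal{F}K^T\mathcal{F}^{-1}$ preserves $\det_2$, reverses products, and exchanges $S$ and $D$. It sends $K_\pm$ to
\[
-t^{-1}P^T(\varepsilon D+\Sigma)^{-1}Q^T(\varepsilon S+\Sigma)^{-1}.
\]
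Moving $P^T$ to the right end does not change $\det_2$, and produces the operator of the pair $(Q^T,P^T)$. The trace $\tr(\Sigma Q\Sigma P)$ is also invariant. By \eqref{eq:transpose} and Lemma \ref{lem:fredholm}, $r$ fixes $x$ and $y$ for $t>0$, and hence for all $t$. It permutes the $u_j$, so it fixes $w$. The cubic equation is linear in $z$, so $r$ fixes $z$ too. Thus $W(A_3)$ acts trivially.

Next put $v=(\rho_0Y_1+Y_2)/\zeta$. The vector $(Y_1+v/t,\,v)$ solves a system with the same leading term. Its residues at $0$ and $1$ are
\[
\begin{bmatrix}1/t\\1\end{bmatrix}\begin{bmatrix}k&a_1-1-k/t\end{bmatrix},\qquad
\begin{bmatrix}1-q+l/t\\ l\end{bmatrix}\begin{bmatrix}-p&1+p/t\end{bmatrix},
\]
where $l=a_3-p(q-1)$ and $k=t\rho_0+lp$. Applying \eqref{eq:transpose} and then $r_1\circ r_3$ to this system gives the coordinates $(-p/t,\,t(q-1))$ and the parameters $\tilde a_i=a_{i+1}$. So the gauge transformation realises $T$. In traceless form it is $\zeta^{1/2}$ times a rational matrix, and has determinant $1$. It sends $\psi_+$ to $\tilde\psi_+$, $\psi_-^\downarrow$ to $-i\tilde\psi_-^\downarrow$, and $\psi_-^\uparrow$ to $i\tilde\psi_-^\uparrow$. It changes the sign of $M_0$. Hence $\varphi_T(x,y,z)=(ix,-iy,-z)$. The group $W_{\mathrm V}$ is generated by $W(A_3)$ and the commutator of $T$ with $r_1$, so it acts trivially.

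Finally, $\sigma$ is realised by $\zeta\mapsto1-\zeta$, which preserves $z$. By continuity, \eqref{eq:limit} holds whenever $0<\arg\varepsilon<\pi$ and $|\arg\varepsilon+\arg t|<\pi/2$. Let $t>0$. At time $e^{-\pi i}t$ we may take $\varepsilon=e^{3\pi i/4}$, and $\zeta\mapsto1-\zeta$ takes this line to the one of direction $e^{-\pi i/4}$. So $\tilde x=y$, and the cubic equation gives $\tilde y=x$ or $\tilde y=w_1-x-yz$. In the first case $\sigma^2$ would act trivially. But a full turn of $t$, in one of the two directions, conjugates $M_1$ by $M_1^{-1}M_0$. This replaces $n_{22}=\kappa x$ by $(M_0^{-1}M_1M_0)_{22}=\kappa(w_1-x-yz)$. Hence $\varphi_\sigma=h$.
\end{proof}

\section{The third Painlev\'e equation}\label{sec:III}
Up to elementary changes of variables, the three types of $\pain{III}$ in \cite{OKSO} are the systems \eqref{eq:ham} with
\begin{align*}
\III6:&\quad H=q(q-1)p^2-(a_1+a_3)qp+a_1p-tq,\\
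\III7:&\quad H=q^2p^2-aqp-p-tq,\\
\III8:&\quad H=q^2p^2-q^{-1}-tq .
\end{align*}
Here $a_1,a_3$ are the root variables of $2A_1$, and $a$ is that of a generator of $\langle-4\rangle$.

\subsection{B\"acklund transformations}
For $\III6$, the maps $r_1,r_3,\sigma$ act on $(q,p,t)$ as in Section \ref{sec:V}, and $r_i$ only changes the sign of $a_i$. The remaining generator is $T=r_1\circ\pi$, where now
\[
\pi:(q,p,a_1)\mapsto\big(1+p(a_3-p(q-1))/t,\ t/p,\ 1-a_1\big).
\]
For $\III7$ the generators are
\[
T:(q,pq,a)\mapsto\Big(\frac pt,\ \frac tp+a-1-pq,\ a-1\Big),\qquad
\sigma:(q,pq,a,t)\mapsto\Big(-q,\ pq-a-\frac1q,\ -a,\ e^{-\pi i}t\Big).
\]
For $\III8$ they are the deck transformation $t\mapsto e^{-2\pi i}t$ and $\vartheta:(q,pq)\mapsto\big(1/(tq),\,-pq-\frac12\big)$.

\subsection{Associated linear problems}
For $\III6$ we use \eqref{eq:laxV} with $a_2=0$ and with $\Sigma$ replaced by $\left[\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right]$. This is the linear problem called degenerate $\pain{V}$ in \cite{PS}. For the other two types we use
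\begin{equation}\label{eq:laxIII}
\zeta Y_\zeta=\begin{bmatrix}pq&1-q/\zeta\\ t\zeta-\nu&a-pq+\eta/\zeta\end{bmatrix}Y,\qquad
tY_t=\begin{bmatrix}pq&1\\ t\zeta&a-pq\end{bmatrix}Y,
\end{equation}
with $(\eta,\nu)=(1,p)$ for $\III7$, and $(\eta,\nu,a)=(0,1/q,0)$ for $\III8$. In each case the compatibility condition is \eqref{eq:ham}.

\subsection{Derivation of monodromy surface}
Consider solutions of the traceless system on the universal cover of a punctured neighbourhood of $\infty$. Let $N$ be the monodromy operator, $(NY)(\zeta)=Y(e^{2\pi i}\zeta)$. Let $\psi$ be a solution that decays as $\zeta\to\infty$ along $\arg(t\zeta)=0$. Then $\psi$ and $N\psi$ decay in adjacent Stokes sectors, so they form a basis. The remaining monodromy data are encoded in one endomorphism $X$.
\begin{itemize}
\item For $\III6$, $X$ is the monodromy around $0$, reached along $\arg\zeta=\pi$. The monodromy around $1$, reached along $\arg\zeta=0$, is $NX^{-1}$. Thus $\tr X=2\cos\pi a_1=:w_1$, $\tr XN^{-1}=2\cos\pi a_3=:w_2$, and $\det X=1$.
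\item For $\III7$, let $\phi_1,\phi_2$ decay as $\zeta\to0$ along $\arg\zeta=0$ and $\arg\zeta=-\pi$. Let $\Pi$ project onto $\phi_1$ along $\phi_2$. As $\phi_1$ behaves like $e^{-1/(2\zeta)}\zeta^{a/2}$, we have $N\phi_1-e^{\pi ia}\phi_1\in\C\phi_2$. Put $w=e^{\pi ia/2}$ and $X=w^{-1}\Pi N$. Then $\tr X=w$, $\tr XN^{-1}=w^{-1}$, and $\det X=0$.
\item For $\III8$, let $\phi$ decay as $\zeta\to0$ along $\arg\zeta=0$. Let $\Pi$ project onto $\phi$ along $N\phi$, and put $X=\Pi N$. Then $\tr X=0$, $\tr XN^{-1}=1$, and $\det X=0$.
\end{itemize}
The Riemann--Hilbert map is given by
\begin{equation}\label{eq:xyIII}
X\psi=x\psi+yN\psi,\qquad z=\tr N .
\end{equation}
Expanding $\det(X-x-yN)=0$ gives
\[
xyz+x^2+y^2-(\tr X)\,x-(\tr XN^{-1})\,y+\det X=0,
\]
which is the cubic of Table \ref{tab:main} in each case.

\subsection{Riemann--Hilbert map and symmetries}
\begin{theorem}\label{thm:III}
In each of the three cases $W_\J$ acts trivially. Moreover:
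\begin{itemize}
\item for $\III6$, $\varphi_T=d_{-1,-1}$ and $\varphi_\sigma=h$;
\item for $\III7$, $\varphi_T=d_{-i,-1}$ and $\varphi_\sigma=h$;
\item for $\III8$, $\varphi_\vartheta=d_{-1,-1}$, and $t\mapsto e^{-2\pi i}t$ acts as $h^2$.
\end{itemize}
\end{theorem}

\begin{proof}
For $\III6$, the reflections $r_1,r_3$ conjugate the traceless system by constant matrices, so they act trivially. The translation $T$ is realised by
\[
Y\mapsto\Big(\frac{\rho_0Y_1+Y_2}{\zeta},\ tY_1\Big)\quad(\III6),\qquad
Y\mapsto\Big(\frac{Y_2}{\zeta},\ tY_1-\frac{tY_2}{p\zeta}\Big)\quad(\III7),
\]
followed in the first case by a constant unipotent matrix. In traceless form these contain a factor $\zeta^{1/2}$. So they preserve the lines of decaying solutions and send $N$ to $-N$. They send $X$ to $-X$ for $\III6$, and to $-iX$ for $\III7$, where $\tilde w=-iw$. Now \eqref{eq:xyIII} gives $\varphi_T$.

The map $\sigma$ is realised by $\zeta-\frac12\mapsto e^{\pi i}(\zeta-\frac12)$ for $\III6$. For $\III7$ it is realised by $\zeta\mapsto e^{\pi i}\zeta$ and $Y\mapsto(Y_1,\,Y_2+Y_1/q)$. In both cases $N$ and $\psi$ are unchanged, and $X$ becomes $N\adj X$, where $\adj X=\tr X-X$. For $\III6$ this holds because $0$ and $1$ are exchanged. For $\III7$, the pair $(\phi_1,\phi_2)$ becomes $(\phi_2,N\phi_1)$. So both $\wt X$ and $N\adj X$ have image $\C\phi_2$, kernel $\C\phi_1$ and trace $w^{-1}$. From $N^2=zN-1$ we get
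\[
N(\adj X)\psi=y\psi+(\tr X-x-yz)N\psi,
\]
and so $\varphi_\sigma=h$. The group $W_{\III6}$ is generated by $r_1,r_3,T^2,\sigma T^2\sigma^{-1}$, and $W_{\III7}$ by $T^4$. Both therefore act trivially.

For $\III8$, the deck transformation replaces $\psi$ by $N^{-1}\psi$. This amounts to replacing $X$ by $NXN^{-1}=N\adj(N\adj X)$, so it acts as $h^2$. The map $\vartheta$ is realised by $\tilde\zeta=1/(t\zeta)$ and $\wt Y=(\tilde\zeta/\tilde q)^{-\Sigma}Y$. It exchanges $\psi$ and $\phi$, and sends $N$ to $-N^{-1}$. With $\Delta=\det(\phi,N\phi)\det(\psi,N\psi)$ we have
\[
x=\det(\phi,N\psi)\det(\psi,\phi)/\Delta,\qquad y=\det(\psi,\phi)^2/\Delta .
\]
Hence $\varphi_\vartheta(x,y,z)=(-x,y,-z)$.
\end{proof}

\section{Moduli spaces}\label{sec:moduli}

\subsection{Del Pezzo models}
Put $m=1$ for $\mathrm V,\III6$, and $m=2$ for $\III7,\III8$. Embed $\M^\J_w$ in $\mathbb{A}^{2m+3}$ by the functions
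\begin{equation}\label{eq:embed}
z,\qquad xz^j,\quad yz^j\qquad(0\le j\le m).
\end{equation}

\begin{proposition}\label{prop:normal}
For these four types, every $\M^\J_w$ is an object of $\mathfrak{C}_\J$, and every object is isomorphic to some $\M^\J_w$.
\end{proposition}

\begin{proof}
Embed $S_b$ by \eqref{eq:embed}, assuming $b_3=b_4=0$ if $m=2$. Its closure lies in the scroll $\mathbb{P}(\OO(1)\oplus\OO(m)^2)$ over the $z$-line. Let $\mathsf H$ be the hyperplane class and $\mathsf f$ the fibre class. The closure has class $2\mathsf H-(2m-1)\mathsf f$, and the scroll has canonical class $-3\mathsf H+(2m-1)\mathsf f$. So the closure is anticanonically embedded, of degree $2m+3$.

Its section at infinity is $B+C$. Here $B$ is the smooth rational curve $x^2+zxy+y^2=0$ formed by the points at infinity of the fibres, and has degree $2m+1$. The conic $C$ is the fibre $z=\infty$. With $s=1/z$, the surface is given near $C\setminus B$ by
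\begin{align*}
m=1:&\quad xy-b_3+s(x^2+y^2-b_1x-b_2y+b_4)=0,\\
m=2:&\quad \hat x\hat y-b_1\hat x-b_2\hat y+s(\hat x^2+\hat y^2)=0,\qquad(\hat x,\hat y)=(xz,yz).
\end{align*}
The surface is smooth along $B$, and $B$ meets $C$ transversally in two points. The conic $C$ is smooth exactly when $b_3\neq0$ (for $m=1$) or $b_1b_2\ne0$ (for $m=2$). It is a pair of lines along which the surface is smooth exactly when $b_3=0\ne b_4$ (for $m=1$) or when just one of $b_1,b_2$ vanishes (for $m=2$). The linear maps $d_{c,\epsilon}$ and $\tau$ reduce these four cases to the four cubics of Table \ref{tab:main}.

The affine surfaces $\III7$ and $\III8$ are smooth. For $\mathrm V$ and $\III6$, a singular point lies over a smooth point of the curve $xy=b_3$ at which $F(x,y,0)$, restricted to the curve, vanishes to order $k\geq 2$. It is of type $A_{k-1}$. This proves the first claim.

Conversely, take an object with divisor at infinity $B+C$, where $B$ has degree $2m+1$. Then $B^2=2m-1$, and $C$ has degree $0$ on each of its components. Since $H^1(\OO)=0$, there is a function $z$ with polar divisor $C$, and $H^0(\OO(C))=\langle1,z\rangle$. We also have $H^1(\OO(-C))=0$, because $C$ is connected and reduced. So the sequence
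\[
0\to\OO((1-m)C)\to\OO(B+(1-m)C)\to\OO_B(1)\to0
\]
is exact on global sections. Choose functions $x,y\in H^0(\OO(B+(1-m)C))$ whose images in $H^0(\OO_B(1))$ are nonzero and vanish at the two points of $B\cap C$ respectively. Then $x/y$ is a coordinate on $B$, and $z|_B$ has simple poles at $0$ and $\infty$. After rescaling $x$ and changing $z$ affinely, $z|_B=-x/y-y/x$.

The sections $xz^j,yz^j$ of $\OO(B+C)$ have linearly independent restrictions to $B$, since $x/y$ is not a function of $z$ there. So $1$ and the functions \eqref{eq:embed} form a basis of $H^0(\OO(B+C))$. The section $xyz+x^2+y^2$ of $\OO(2B+(3-2m)C)$ vanishes on $B$, so it lies in $H^0(\OO(B+(3-2m)C))$. For $m=2$ this space is $\langle x,y\rangle$. For $m=1$ it is $\langle1,z,x,y,xz,yz\rangle$, and the terms $xz,yz$ are removed by adding constants to $x$ and $y$. Thus the object is isomorphic to some $S_b$ embedded by \eqref{eq:embed}, and the first part of the proof applies.
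\end{proof}

\subsection{Periods}
Let $\mathcal{Y}$ be a smooth rational surface and $\mathcal{D}$ an anticanonical cycle on it. We use the following facts \cite[I.5]{Lo}, \cite[\S3]{Fr}. There is an exact sequence
\[
0\to\Z\delta\to H_2(\mathcal{Y}\setminus\mathcal{D},\Z)\to\mathcal{D}^\perp\to0,
\]
compatible with intersection forms. Here $\delta$ is a small torus around a node of $\mathcal{D}$, and $\mathcal{D}^\perp\subset\Pic\mathcal{Y}$ is the orthogonal complement of the components. Let $\omega$ be the form with divisor $-\mathcal{D}$ and $\int_\delta\omega=1$. Then $\exp(2\pi i\int\omega)$ descends to the restriction map $\mathcal{D}^\perp\to\Pic^0\mathcal{D}\cong\C^*$. In particular, suppose that curves $E,E'$ each meet $\mathcal{D}$ once, on the same component, at $\xi$ and $\xi'$ in a coordinate that puts the nodes at $0$ and $\infty$. Then the value on $E-E'$ is $(\xi/\xi')^{\pm1}$, where the sign depends only on an orientation convention.

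Let $U_a$ be the minimal resolution of $\M^\J_{w(a)}$. Our form $\omega$ has the above normalisation, since $dx\wedge dy/(\partial F/\partial z)$ has double residue $\pm1$ at the nodes. Let $\A_\J^{\mathrm{reg}}$ be the preimage of $\W_\J^{\mathrm{reg}}$. It is the complement of a locally finite union of hyperplanes, so it is connected.

\begin{proposition}\label{prop:period}
For every $a\in\A_\J$ there is an isometry $\mu_a:H_2(U_a,\Z)\to\Lh_\J$ such that $\int_\gamma\omega=a(\mu_a\gamma)$ for all $\gamma$. Over $\A_\J^{\mathrm{reg}}$ these isometries can be chosen locally constant.
\end{proposition}

\begin{proof}
First let $a\in\A_\J^{\mathrm{reg}}$. We identify $\mathcal{D}^\perp$ with $\Lambda_\J$, continuously in $a$, so that the map to $\C^*$ is $e^{2\pi ia}$. Signs in the exponent are absorbed by applying $-1$ to the relevant summand of $\Lambda_\J$.

\emph{Types $\mathrm{I},\mathrm{II},\mathrm{IV},\mathrm{V}$.} Let $n=1,2,3,4$ respectively. Here $F=z(xy-1)+F(x,y,0)$. So $U_a$ is the blow-up of $\mathbb{P}^2$ at the $n$ points $(u_j,u_j^{-1})$ of the conic $xy=1$ where $F(x,y,0)=0$, with the line at infinity and the strict transform of the conic removed. The lattice $\mathcal{D}^\perp\cong A_{n-1}$ is spanned by the differences $E_j-E_k$ of exceptional curves, and the value on $E_j-E_k$ is $u_j/u_k$. These ratios are the exponentiated root variables, by \eqref{eq:u} for $\mathrm V$ and by \cite[\S\S3.7, 4.7]{RS} for $\mathrm{IV}$ and $\mathrm{II}$.

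\emph{Type $\III6$.} The same description holds with the conic $xy=0$ and the points $(e^{\pm\pi ia_1},0)$, $(0,e^{\pm\pi ia_3})$. We get $2A_1$, with values $e^{2\pi ia_1}$ and $e^{2\pi ia_3}$.

\emph{Type $\III7$.} At $z=w^2+w^{-2}$ the cubic factors as $(wx+w^{-1}y)(w^{-1}x+wy-1)$. This gives two lines $L_1,L_2$. With $L_0=\{x=y=0\}$ they form the chain $L_0,L_1,L_2$ of the three lines on a del Pezzo surface of degree $7$, which is a basis of the Picard group. Only $L_0$ meets $C$, so $\mathcal{D}^\perp=\Z(L_1-L_2)\cong\langle-4\rangle$. The lines $L_1,L_2$ meet $B$ at $x/y=-w^{\mp2}$, and $w^4=e^{2\pi ia}$.

\emph{Type $\III8$.} The Picard rank is $3$. The components have squares $-1,-1,3$ and Gram determinant $4$. So $\mathcal{D}^\perp=0$.

\emph{Type $\mathrm{VI}$.} By \cite[\S\S2.7--2.8]{RS}, $\mathcal{D}^\perp\cong D_4$, and eight affine lines meet one component at infinity, at the points $-e^{\pm2\pi i\ell_j}$. In the notation there, $\ell=(\theta_t+\theta_1,\theta_t-\theta_1,\theta_0+\theta_\infty,\theta_0-\theta_\infty)$. The differences of disjoint lines among these are the $24$ roots, with values $e^{2\pi i(\pm\ell_j\pm\ell_k)}$. Modulo $\Z$, the root variables are $(a_1,a_2,a_3,a_4)\equiv(\ell_3-\ell_4,\,-\ell_1-\ell_3,\,\ell_1-\ell_2,\,\ell_3+\ell_4)$, as required.

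In every case, each $\alpha\in\Lambda_\J$ now has a unique lift to $H_2(U_a,\Z)$ with period exactly $a(\alpha)$. This defines $\mu_a$, which is locally constant because periods are continuous.

For any other $a$, take a disc centred at $a$ whose remaining points lie in $\A_\J^{\mathrm{reg}}$. After a finite base change, the family of del Pezzo surfaces over it has a simultaneous minimal resolution \cite{Br}. The resulting family of pairs is topologically trivial, and $\mu$ extends to the centre by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
The first statement is Proposition \ref{prop:normal} together with \cite[Theorem 2]{RS}.

$(1)\Rightarrow(2)$. For the first four types this is again \cite[Theorem 2]{RS}. For $\III8$ there is nothing to prove. For the other three, $\wt W_\J/W_\J$ is generated by $T$ and $\sigma$. Their actions on $w$ are realised by the linear maps $\varphi_T$ and $\tau$.

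$(2)\Rightarrow(3)$ is clear.

$(3)\Rightarrow(4)$. The forms on $U_a$ with logarithmic poles at infinity are the multiples of $\omega$. This space does not depend on the normal crossing compactification, so isomorphisms preserve it.

$(4)\Rightarrow(1)$. The biholomorphism lifts to the minimal resolutions and induces an isometry $g:\Lh_\J\to\Lh_{\J'}$. The lattices distinguish all types except $\mathrm I$ and $\III8$. These two are distinguished by $H_1$, which is the cokernel of the map sending a class in $\Pic\mathcal{Y}$ to its degrees on the components of $\mathcal{D}$. It is trivial for $\mathrm I$ and has order $2$ for $\III8$. So $\J=\J'$. As $\Z\delta$ is the radical, $g\delta=\pm\delta$. Since $\int_\delta\omega=1$, the constant multiplying $\omega$ is the same sign. By Proposition \ref{prop:period}, the element $\pm g\in\wt W_\J$ takes $a$ to $a'$.
\end{proof}

\subsection{Isomorphisms of monodromy surfaces}
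The next lemma is an analogue of \`El'-Huti's theorem \cite{EH}. Its proof uses a Markov type descent.

\begin{lemma}\label{lem:descent}
Every isomorphism $\varphi:S_b\to S_{b'}$ has the form $d_{c,\epsilon}\circ h^n$ or $d_{c,\epsilon}\circ h^n\circ\iota$, with $n\in\Z$.
\end{lemma}

\begin{proof}
Let $R$ be the coordinate ring of $S_b$. We first show:
\begin{quote}
$(*)$ If $v$ is a $\Z$-valued valuation, trivial on $\C$, with $v(z)<0$, then $R$ contains two algebraically independent elements on which $v\ge0$.
\end{quote}
Put $\partial=-v$ and $e=\partial(z)>0$. The maps $\iota,\tau$ fix $z$. Using them, we may assume that $\max(\partial(x),0)+\max(\partial(y),0)$ is minimal and that $\partial(x)\ge\partial(y)$. If $\partial(x)\le0$, take $x$ and $y$. Otherwise, minimality gives $\partial(x')\geq\partial(x)>0$ for $x'=b_1-x-yz$. Since $xx'=y^2-b_2y-b_3z+b_4$, we get $2\partial(x)\le\max(2\partial(y),e)$. If $\partial(y)=\partial(x)$, the term $xyz$ would have a larger value of $\partial$ than every other term of $F_b$, which is impossible. So $2\partial(x)\le e$. From
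\[
z(xy-b_3)=-(x^2+y^2-b_1x-b_2y+b_4)
\]
we get $\partial(xy)\le0$, and hence $\partial(y)<0$. Taking $y$ and $xy$ proves $(*)$.

Filter $R$ by the degree in $(x,y)$. The graded ring $\C[z][x,y]/(x^2+zxy+y^2)$ is a domain, so $-\deg$ is a valuation. It belongs to the unique point at infinity of the conic $F_b=0$ over $\C(z)$. The elements of $R$ on which it is nonnegative form $\C[z]$. Transport this valuation from $S_{b'}$ to $S_b$ by $\varphi$. By $(*)$ it is nonnegative on $z$, so $z\in\C[\varphi^*z]$. By symmetry, $\varphi^*z=\alpha z+\beta$.

Thus $\varphi$ is an isomorphism of the generic conics, and so it preserves degrees. Hence it is affine linear in $(x,y)$ over $\C[z]$, with linear part $L\in\mathrm{GL}_2(\C[z])$, and it pulls $F_{b'}$ back to a constant multiple of $F_b$. The discriminants of the quadratic parts show that $(\alpha z+\beta)^2-4$ is proportional to $z^2-4$. So $\varphi^*z=\pm z$. After composing with $d_{1,-1}$ if necessary, $\varphi^*z=z$.

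Write $z=\lambda+\lambda^{-1}$, so that $x^2+zxy+y^2=(x+\lambda y)(x+\lambda^{-1}y)$. Then $L$ takes $x+\lambda y$ to one of the two factors times a unit $c\lambda^k$ of $\C[\lambda^{\pm1}]$. The linear parts of $\tau$ and $\iota$ take $x+\lambda y$ to $\lambda(x+\lambda^{-1}y)$ and $-(x+\lambda^{-1}y)$. So after composing with a word in $\tau,\iota$ and some $d_{c,1}$, we may assume that $L$ fixes $x+\lambda y$. Then $L=1$, and $\varphi$ is a translation by some $(f_1(z),f_2(z))$. The linear terms of $F_b$ show that $2f_1+zf_2$ and $zf_1+2f_2$ are constant. So $(z^2-4)f_j$ has degree at most $1$, and $f_1=f_2=0$.

Finally, $\iota$ and $\tau$ normalise the maps $d_{c,\epsilon}$, and every word in $\iota,\tau$ equals $h^n$ or $h^n\circ\iota$.
\end{proof}

\begin{lemma}\label{lem:corner}
For $\J=\mathrm{IV},\mathrm{II},\mathrm{I}$, every isomorphism of affine varieties $\M^\J_w\to\M^\J_{w'}$ is an isomorphism in $\mathfrak{C}_\J$.
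\end{lemma}

\begin{proof}
Let $(\mathcal{Y},\mathcal{D})$ and $(\mathcal{Y}',\mathcal{D}')$ be the minimal resolutions of the two del Pezzo models. Let $\mathcal{Z}\to\mathcal{Y}$ be the minimal sequence of blow-ups after which the isomorphism extends to a morphism to $\mathcal{Y}'$.

Suppose that some centre is not a node of the polar divisor of $\omega$. Then $\omega$ has no pole along any exceptional curve over that centre. By minimality, a last such curve maps onto a component of $\mathcal{D}'$, along which $\omega$ does have a pole. This is a contradiction. So $\mathcal{Z}$ is obtained from $\mathcal{Y}$ by blowing up nodes. Its boundary is therefore an anticanonical cycle, and $\mathcal{Z}$ is obtained from $\mathcal{Y}'$ in the same way.

To a cycle with components $D_j$, $j\in\Z/n$, attach vectors $v_j\in\Z^2$, $j\in\Z$, by taking a basis $v_0,v_1$ and imposing
\[
v_{j-1}+(D_j^2)\,v_j+v_{j+1}=0 .
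\]
Define $\Theta\in\mathrm{SL}_2(\Z)$ by $\Theta v_j=v_{j+n}$. Blowing up a node inserts the vector $v_j+v_{j+1}$. It changes neither $\Theta$ nor the other vectors.

For $\mathrm{IV},\mathrm{II},\mathrm{I}$ we have $n=4,3,5$, and all the $D_j^2$ equal $-1,0,-1$ respectively. So $\Theta$ has order $3,4,6$, and preserves a Euclidean norm that is unique up to scale. The $v_j$ are shortest vectors of the resulting hexagonal or square lattice, and every inserted vector is strictly longer. Hence the components coming from $\mathcal{D}$ can be read off from the boundary of $\mathcal{Z}$. The same rule gives those coming from $\mathcal{D}'$. So the isomorphism extends to $(\mathcal{Y},\mathcal{D})\cong(\mathcal{Y}',\mathcal{D}')$, and is affine linear in the anticanonical embeddings.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}(1),(2)]
The proof of Theorem \ref{thmB} showed that every isomorphism multiplies $\omega$ by $\pm1$. We check in each case that the maps $\varphi_g$ exist and give exactly the isomorphisms with sign $+$.

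\emph{Types $\mathrm{V},\III6,\III7,\III8$.} By Lemma \ref{lem:descent}, the isomorphisms preserving $\omega$ are the maps $d_{c,\epsilon}\circ h^n$ that respect the normalisation in Table \ref{tab:main}. The condition is $\epsilon c^2=1$ for $\mathrm V$ and $\III7$, and $c^2=1$ for $\III6$. For $\III8$ it is that $\epsilon c=1$ and $n$ is even. These are the groups generated by the maps in Theorems \ref{thm:V} and \ref{thm:III}.

\emph{Types $\mathrm{IV},\mathrm{II},\mathrm{I}$.} The maps $\varphi_g$ are listed in \cite[\S\S3.5, 4.5, 5.3]{RS}. They form groups of order $12,6,5$, and by inspection they preserve $\omega$. By \cite[\S\S3.6, 4.6, 5.4]{RS}, every isomorphism in $\mathfrak{C}_\J$ between fibres is one of them, possibly composed with $y\leftrightarrow z$, $x\leftrightarrow y$, $x\leftrightarrow z$ respectively. These transpositions reverse $\omega$. Now apply Lemma \ref{lem:corner}.

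\emph{Type $\mathrm{VI}$.} The three Vieta involutions, such as $x\mapsto w_1-x-yz$, reverse $\omega$. They generate a free product, and together with the affine linear automorphisms they generate the automorphism group of each fibre \cite{EH,CL}. By Theorem \ref{thmB} and \cite[\S2.6]{RS}, every isomorphism between fibres is therefore a word in them followed by an element of the group $\mathfrak{S}_4$ of permutations and even sign changes. Those preserving $\omega$ form an extension of $\mathfrak{S}_4$ by the group of even words.

On the other side, $W_{\mathrm{VI}}$ acts trivially \cite{IIS}, and the deck transformations map isomorphically onto the even words \cite{Iw,CL}. The lifts of diagram automorphisms act by sign changes and braid moves such as $(x,y,z)\mapsto(y,w_1-x-yz,z)$ \cite{Iw,LT}. These preserve $\omega$ and induce all of $\mathfrak{S}_4$. (The transpositions listed in \cite[\S2.5]{RS} are braid moves up to a Vieta involution.) So the two groups agree.

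Now suppose that $\varphi_g$ maps $\M^\J_{w(a)}$ to $\M^\J_{w(a')}$. Then $a'\in W_\J\,g(a)$, and $W_\J$ acts trivially, so we can arrange that $g(a)=a'$. This proves (2).

Finally, suppose that $\varphi_g$ is the identity. Then $g$ acts on $\A_\J$ as an element of $W_\J$, so we may assume that it acts trivially there. Such a $g$ is a product of a deck transformation and a power of $\vartheta$. By the descriptions above, these act faithfully. This proves (1).
\end{proof}

\section{Monodromy of the monodromy surfaces}\label{sec:mon}

\subsection{Lines and their monodromy}
\begin{proposition}\label{prop:lines}
For $\J=\mathrm V,\III6,\III7,\III8$, the analytic, algebraic and combinatorial monodromy groups all equal $W(\Lambda_\J)$. This group is $\mathfrak{S}_4$, $\mathfrak{S}_2\times\mathfrak{S}_2$, $1$, $1$ respectively.
\end{proposition}

\begin{proof}
As in \cite{RS}, $\Mon^{\mathrm{an}}\subseteq\Mon^{\mathrm{alg}}\subseteq\Mon^{\mathrm{com}}$.

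For $\mathrm V$ and $\III6$, the closure of a smooth fibre is the blow-up of $\mathbb{P}^2$ at the four points given in the proof of Proposition \ref{prop:period}. Its ten lines are the exceptional curves $E_j$ and the strict transforms $L_{jk}$ of the lines through pairs of these points. For $\III6$, two of the $L_{jk}$ make up $C$. The $E_j$ are precisely the affine lines that meet $C$, and among them $L_{jk}$ meets only $E_j$ and $E_k$. So an element of $\Mon^{\mathrm{com}}$ is determined by a permutation of the $E_j$ that respects the components of $C$. Hence $\Mon^{\mathrm{com}}\subseteq W(\Lambda_\J)$.

Conversely, for $g\in W(\Lambda_\J)$, a path from $a$ to $g(a)$ in $\A_\J^{\mathrm{reg}}$ descends to a loop that permutes the four points by $g$. So all three groups are equal.

For $\III7$, the lines form the chain $L_0,L_1,L_2$ and only $L_0$ meets $C$. For $\III8$ there is only one affine line. In both cases $\Mon^{\mathrm{com}}$ is trivial.
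\end{proof}

\subsection{Homological monodromy}
\begin{proof}[Proof of Theorem \ref{thmC}]
The first statement is Proposition \ref{prop:lines} together with \cite[Theorem 3]{RS}.

Over $\A_\J^{\mathrm{reg}}$, the isometries $\mu_a$ trivialise the local system $H_2$. Choose a base point $a$ that is injective as a function on $\Lh_\J$. Let $g\in\wt W_\J$, and let $\varphi:\M^\J_{w(a)}\to\M^\J_{w(ga)}$ preserve $\omega$. By Proposition \ref{prop:period}, the isometry $\mu_{ga}\circ\varphi_*\circ\mu_a^{-1}$ takes $a$ to $ga$. Since $a$ is injective,
\begin{equation}\label{eq:g}
\mu_{ga}\circ\varphi_*\circ\mu_a^{-1}=g .
\end{equation}

The map $\A_\J^{\mathrm{reg}}\to\W_\J^{\mathrm{reg}}$ is a connected covering with group $W_\J$. So loops in the base lift to paths from $a$ to $ga$ with $g\in W_\J$, and every such $g$ occurs. Taking $\varphi=\mathrm{id}$ in \eqref{eq:g} gives $\Mon^{\mathrm{hom}}=W_\J$.

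By Theorem \ref{thmA}(1), a suitable $\varphi$ exists for every $g\in\wt W_\J$. So $\wt{\Mon}{}^{\mathrm{hom}}$ contains $\wt W_\J$. The reverse inclusion holds because every generator is an isometry that fixes $\delta$. Finally, each fibre has an automorphism that reverses $\omega$, namely a Vieta involution or a transposition. It sends $\delta$ to $-\delta$, which gives the last statement.
\end{proof}

\section{Conclusion}
Theorems \ref{thmA}--\ref{thmC} settle Problem \ref{prob} for the Painlev\'e differential equations. The symmetry group $G_\J$ acts on the monodromy surfaces with kernel $W_\J$, and it supplies all their symplectic isomorphisms. The kernel reappears as the monodromy group on $H_2$, and the parameters of the equation reappear as the periods of $\omega$.

We have not treated discrete or higher order Painlev\'e equations. Nor have we compared the rank two and rank three linear problems of $\pain{IV}$, or the two linear problems of type $\III6$. The method of Appendix \ref{app} may be useful for those comparisons.

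\appendix
\section{The Jimbo--Miwa and Flaschka--Newell Riemann--Hilbert maps}\label{app}
In this appendix $z$ and $\lambda$ are spectral variables. In the notation of \cite[\S4.3]{RS}, with $f_t=f^2+g+t/2$ and $\alpha=\theta+\frac12$, the two linear problems of $\pain{II}$ are
\begin{align}
Y_z&=\begin{bmatrix}z^2+g+\frac t2&z-f\\ -2gz-2(fg-\theta)&-z^2-g-\frac t2\end{bmatrix}Y,\label{eq:JM}\\
\Phi_\lambda&=\begin{bmatrix}4\lambda^2-t-2f^2&-4f\lambda+2f_t-\alpha/\lambda\\ -4f\lambda-2f_t-\alpha/\lambda&-4\lambda^2+t+2f^2\end{bmatrix}\Phi.\label{eq:FN}
\end{align}
Put $\beta_k=(k-1)\pi/3$. Let $\Psi_k$ and $\Phi_k$ be the solutions of \eqref{eq:JM} and \eqref{eq:FN} with the following behaviour for $|\arg z-\beta_k|<\pi/2$ and $|\arg\lambda-\beta_k|<\pi/2$:
\begin{align*}
k\text{ even}:&\quad \Psi_k\sim e^{z^3/3+tz/2}z^{\theta}e_1, &&\Phi_k\sim e^{4\lambda^3/3-t\lambda}e_1,\\
k\text{ odd}:&\quad \Psi_k\sim e^{-z^3/3-tz/2}z^{-\theta}e_2, &&\Phi_k\sim e^{-4\lambda^3/3+t\lambda}e_2 .
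\end{align*}
The entries of the Stokes matrices in \cite[\S4.4, App.~B]{RS} are determined by
\[
\Psi_{k+2}=\Psi_k+s_k\Psi_{k+1},\qquad \Phi_{k+2}=\Phi_k+s'_k\Phi_{k+1}.
\]
With $u=e^{\pi i\theta}$, the coordinates on the cubic used there are
\[
x_k^{\mathrm{JM}}=u^{(-1)^k}(1+s_ks_{k+1}),\qquad x_k^{\mathrm{FN}}=-is'_k,\qquad k\in\Z/3\Z .
\]

\begin{proposition}
For all $k$, $x_k^{\mathrm{FN}}=x_{k+1}^{\mathrm{JM}}$.
\end{proposition}

This is Theorem \ref{thmA}(3). The relabelling was expected in \cite{RS} to be trivial, but with the numbering above it is not. That the two systems are related by an integral transform is due to Joshi, Kitaev and Treharne \cite{JKT}. We follow the Stokes data through such a transform.

\begin{proof}
For a solution $Y$ of \eqref{eq:JM}, put
\[
U=e^{z^3/3+tz/2}Y_1,\qquad V=e^{z^3/3+tz/2}\big(Y_2+2(z+f)Y_1\big).
\]
Then \eqref{eq:JM} becomes
\[
U_z=(z-f)V+(2f^2+g+t)U,\qquad \big(V-2(z+f)U\big)_z=-gV+2\theta U .
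\]
Integration by parts shows that
\begin{equation}\label{eq:laplace}
\lambda^{-\alpha}\int e^{-2\lambda^2z}\begin{bmatrix}V-2\lambda U\\ V+2\lambda U\end{bmatrix}dz
\end{equation}
solves \eqref{eq:FN} when there are no boundary terms.

Let $I_k$ be the integral \eqref{eq:laplace} for $Y=\Psi_k$, taken along a ray from $0$. For even $k$ we use the ray $\arg z=\beta_k$, on which the integrand decays for every $\lambda$. For odd $k$, the functions $U,V$ grow at most polynomially for $|\arg z-\beta_k|<\pi/2$, and we use any ray in this sector with $|2\arg\lambda+\arg z|<\pi/2$. This defines $I_k$ for $|2\arg\lambda+\beta_k|<\pi$. For odd $k$ set
\[
R_k=I_{k+1}-I_{k-1}-s_{k-1}I_k .
\]
The three integrands sum to zero. So the boundary terms cancel, $R_k$ solves \eqref{eq:FN}, and the common starting point of the three contours can be moved freely.

Take $2\arg\lambda=-\beta_k$, and move the starting point to the saddle point $z=|\lambda|e^{i\beta_k}$ of $\frac23z^3-2\lambda^2z$. The contours of $I_{k\pm1}$ then form the curve of steepest descent. It passes through the saddle in the direction $ie^{i\beta_k}$, and each half stays in the sector where the asymptotics of $\Psi_{k\pm1}$ hold. The third integral is $O(|\lambda|^ce^{-2|\lambda|^3})$ for some $c$, which is negligible. For $k=1,3,-1$ the saddle is $z=\lambda$, $e^{\pi i}\lambda$, $e^{-\pi i}\lambda$. Since $V\sim2zU$ there, Laplace's method gives
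\begin{equation}\label{eq:R}
R_1=c_0\Phi_1,\qquad R_3=-iu\,c_0\Phi_0,\qquad R_{-1}=iu^{-1}c_0\Phi_2,\qquad c_0=4i\sqrt{\pi/2}.
\end{equation}

Now take $\lambda>0$. Then $I_1,I_2,I_3$ can all be computed along $\arg z=\pi/3$, so $I_3=I_1+s_1I_2$. Likewise $I_{-1}=I_1-s_{-1}I_0$. Also $\Psi_4=u^2\Psi_{-2}$, so $I_4=u^2I_{-2}$. Therefore $R_3+u^2R_{-1}$ is a combination of $I_0,I_1,I_2$ in which $I_2$ has coefficient $-(1+s_1s_2)$. The same combination of $\Psi_0,\Psi_1,\Psi_2$ vanishes, and up to scale these three solutions satisfy only one linear relation. Hence
\[
R_3+u^2R_{-1}=-(1+s_1s_2)R_1 .
\]
By \eqref{eq:R}, the left side is $iu\,c_0(\Phi_2-\Phi_0)=iu\,s'_0R_1$. So $-is'_0=u^{-1}(1+s_1s_2)$, which is the case $k=0$.

For $\varrho=e^{2\pi i/3}$, the substitution $(z,\lambda,t,f,g)\mapsto(\varrho z,\varrho\lambda,\varrho^{-1}t,\varrho f,\varrho^{-1}g)$ preserves \eqref{eq:FN}, and preserves \eqref{eq:JM} up to a constant diagonal conjugation. It shifts the indices of $x^{\mathrm{JM}}_k$ and $x^{\mathrm{FN}}_k$ by two in the same direction. This gives the other two cases.
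\end{proof}

\end{document}
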